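\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hR}{\hat{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A short proof of Deninger's limit formula for $p$-adic $R$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix a prime $p$ and a countable residually finite group $\Gamma$ with unit $e$. For a $\Gamma$-module $M$ and a normal subgroup $\Delta$ of finite index put
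\[
\chi(\Delta,M)=\prod_i |H_i(\Delta,M)|^{(-1)^i},
\]
provided these groups are finite and almost all zero. The notation $\Gamma_n\to e$ refers to a sequence of such subgroups in which each $\gamma\neq e$ belongs to only finitely many terms. In \cite[Theorem 5.1]{D20} Deninger proved the formula
\begin{equation}\label{eq:main}
\tau_p^\Gamma(M)=\lim_{n\to\infty}(\Gamma:\Gamma_n)^{-1}\log_p\chi(\Gamma_n,M)\quad\text{in }\Q_p ,
\end{equation}
where $\tau_p^\Gamma(M)$ is his \textit{$p$-adic $R$-torsion} and the logarithm is normalized by $\log_p p=0$. The hypotheses are that the Whitehead group $\Wh^{\F_p}(\Gamma)$ is torsion, that $M$ is of type $FL$, that $pM=M$ and that $\varprojlim_i M_{p^i}=0$. The formula is a $p$-adic counterpart of the theorem of Li and Thom \cite{LT} on entropy and $L^2$-torsion. We give a short proof of it which includes the construction of the underlying $p$-adic determinant.

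The proof in \cite{D20}, the only one known to us, has three parts. We simplify each of them.

First one has to show that a free resolution of $M$ becomes contractible after $p$-adic completion. In \cite[\S\,2, 3]{D20} the homology of the completion is computed using $\varprojlim^1$, the Milnor sequence and the Mittag--Leffler condition, and the finiteness of $H_i(\Delta,M)$ comes from a base change theorem for $\mathrm{Tor}$. We write down a contraction instead. Division by $p$ is an endomorphism of $M$. If the chain map $a$ lifts it, then $1-pa=\partial s+s\partial$ for some homotopy $s$, and $(1-pa)^{-1}s$ is a contraction. Finiteness of homology follows at once.

Secondly, $\chi(\Delta,M)$ has to be identified with a determinant. This classical relation between torsion and orders of homology groups, cf.\ \cite{T}, is proved in \cite[Proposition 5.2]{D20} by induction from the multiplicativity of Whitehead torsion. We use that \textit{every} contraction $\delta$ preserves the canonical filtration of a complex. This makes $\partial+\delta$ block triangular, with one block for each homology group.

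Thirdly one needs the determinant $\log_p\det_\Gamma$ and its approximation on finite quotients. Both are quoted in \cite{D20} from \cite{D09}, where the construction starts from the $p$-adic Campbell--Baker--Hausdorff formula and needs a separate argument for $p=2$. We define the determinant as the limit, so that it is automatically a homomorphism, and check that it is the same map.

The plan of evaluating $\partial+\delta$ on finite quotients is Deninger's. So are the trace computation and the use of $\Wh^{\F_p}(\Gamma)$ in Proposition \ref{t:det}, which come from \cite[\S\,4, 5]{D09}. Everything is proved here, however. Apart from linear algebra and the basic properties of $\log_p$, the proof of \eqref{eq:main} uses only the comparison theorem for projective resolutions.

The three steps occupy \S\,\ref{sec:contr}, \ref{sec:euler} and \ref{sec:det}, and they are combined in \S\,\ref{sec:tors}. In \S\,\ref{sec:exp} we drop the condition $pM=M$. We recover Deninger's result for $\Gamma=\Z^N$ and extend it to a class of groups containing all torsion free polycyclic-by-finite groups. Statements of \cite{D20} are numbered as in the arXiv version.

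\section{A contraction for $p$-adically expansive modules}\label{sec:contr}
Set $R=\Z\Gamma$. Let $c_0(\Gamma)$ be the $\Q_p$-Banach algebra of series $\sum_\gamma x_\gamma\gamma$ whose coefficients $x_\gamma\in\Q_p$ tend to zero outside finite subsets of $\Gamma$, with norm $\max_\gamma|x_\gamma|$. Its unit ball $\hR$ is the $p$-adic completion of $R$. Thus $\hR/p^i\hR=R/p^iR$ and $c_0(\Gamma)=\hR[1/p]$. The elements of $1+pM_r(\hR)$ are called \textit{$1$-units}. They are invertible over $\hR$ by the geometric series.

A left $R$-module $M$ is of type $FL$ if it has a resolution
\begin{equation}\label{eq:res}
0\longrightarrow F_d\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }F_0\longrightarrow M\longrightarrow 0
\end{equation}
by free modules of finite rank. Such a module is \textit{$p$-adically expansive of exponent $k\ge0$} if $p^kM=p^{k+1}M$. In \cite{D20} expansiveness is also expressed by $c_0(\Gamma)\otimes_RM=0$. This implies our condition, since some $p^k$ then kills the finitely generated $\hR$-module $\hR\otimes_RM$ and hence its quotient $M/p^{k+1}M$.

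We write $M_{p^i}$ for the kernel of $p^i$ on $M$ and form $\varprojlim_iM_{p^i}$ with respect to multiplication by $p$. A \textit{contraction} of a complex is a linear map $\delta$ of degree one with $\partial\delta+\delta\partial=1$.

\begin{lemma}\label{t:contr}
Let $M$ be $p$-adically expansive of exponent $k$ with $\varprojlim_iM_{p^i}=0$.\\
a) Multiplication by $p$ is bijective on $p^kM$.\\
b) For every resolution \eqref{eq:res} the complex $c_0(\Gamma)\otimes_RF_\bullet$ has a contraction. If $k=0$, then so does $\hR\otimes_RF_\bullet$.
\end{lemma}

\begin{proof}
a) Surjectivity holds by assumption. If $x_1\in p^kM$ and $px_1=0$, choose successively $x_{i+1}\in p^kM$ with $px_{i+1}=x_i$. Then $(x_i)\in\varprojlim_iM_{p^i}$, so $x_1=0$.

b) By a) there is a unique $R$-linear map $\varphi:M\to p^kM\subset M$ with $p^{k+1}\varphi=p^k$. By the comparison theorem \cite[Theorem 2.2.6]{W}, endomorphisms of $M$ lift to chain maps of $F_\bullet$, uniquely up to homotopy. Let $a$ lift $\varphi$. Then $p^k(1-pa)$ lifts zero, and therefore
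\[
p^k(1-pa)=\partial s+s\partial
\]
for some $s$ of degree one. On $\hR\otimes_RF_\bullet$ the chain map $1-pa$ is given in each degree by a $1$-unit. So it is invertible, and its inverse commutes with $\partial$. Hence $\delta=p^{-k}(1-pa)^{-1}s$ is a contraction over $c_0(\Gamma)$, and over $\hR$ if $k=0$.
\end{proof}

\section{Euler characteristics as determinants}\label{sec:euler}
Let $\delta$ be a contraction of a bounded complex $C_\bullet$. Then $(\partial+\delta)^2=1+\delta^2$ is invertible because $\delta$ is nilpotent. Thus $\partial+\delta$ restricts to an isomorphism
\[
(\partial+\delta)_\odd:C_\odd\longrightarrow C_\even
\]
from the sum of the terms of odd degree to the sum of those of even degree.

\begin{lemma}\label{t:tri}
Let $0\to L_d\to\cdots\to L_0\to0$ be a complex of free abelian groups of finite rank and let $\delta$ be any contraction of $\Q_p\otimes L_\bullet$. Then the groups $H_i(L_\bullet)$ are finite, and with respect to $\Z$-bases of $L_\odd$ and $L_\even$ we have
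\[
\det(\partial+\delta)_\odd=\pm\prod_i|H_i(L_\bullet)|^{(-1)^i}.
\]
\end{lemma}

\begin{proof}
The homology groups are finitely generated and vanish after tensoring with $\Q_p$, so they are finite. Let $Z_i\subset L_i$ be the group of cycles and consider the filtration $L_\bullet=K^0\supset K^1\supset\cdots\supset K^{d+1}=0$ by the subcomplexes
\[
K^i=Z_i\oplus L_{i+1}\oplus L_{i+2}\oplus\cdots .
\]
Since $\delta$ raises degrees, it preserves $\Q_p\otimes K^i$. The quotient $K^i/K^{i+1}$ is the two-term complex
\[
\partial_i:L_{i+1}/Z_{i+1}\longrightarrow Z_i .
\]
Here $\partial_i$ is injective with cokernel $H_i(L_\bullet)$. Hence both terms are free of the same rank and $\det\partial_i=\pm|H_i(L_\bullet)|$. The contraction which $\delta$ induces on $\Q_p\otimes(K^i/K^{i+1})$ can only be $\partial_i^{-1}$.

As the quotients are free, we may pass to $\Z$-bases adapted to the filtration. This changes the determinant at most by a sign. Now $(\partial+\delta)_\odd$ is block triangular, and its $i$-th diagonal block is $\partial_i$ for even $i$ and $\partial_i^{-1}$ for odd $i$.
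\end{proof}

From now on $\Delta$ denotes a normal subgroup of finite index in $\Gamma$, and $G=\Gamma/\Delta$. Summing coefficients over cosets gives a continuous ring homomorphism $c_0(\Gamma)\to\Q_pG$. Through it, $f\in M_r(c_0(\Gamma))$ acts from the right on the row vectors $(\Q_pG)^r$. Let $f_\Delta\in M_{r|G|}(\Q_p)$ be the matrix of this action in the standard basis. The map $f\mapsto f_\Delta$ is a continuous ring homomorphism which takes $M_r(\hR)$ into $M_{r|G|}(\Z_p)$.

\begin{cor}\label{t:chi}
Let $M$ have a resolution \eqref{eq:res} and let $\delta$ be a contraction of $c_0(\Gamma)\otimes_RF_\bullet$. Let $f$ be the matrix of $(\partial+\delta)_\odd$ with respect to $R$-bases of the $F_i$. Then $f\in\GL_r(c_0(\Gamma))$ for some $r$. For every $\Delta$ the number $\chi(\Delta,M)$ is defined, and
\[
\chi(\Delta,M)=\pm\det f_\Delta .
\]
\end{cor}

\begin{proof}
Since $F_\bullet$ is also a free resolution over $\Z\Delta$, the groups $H_i(\Delta,M)$ are the homology groups of $L_\bullet=\Z\otimes_{\Z\Delta}F_\bullet=\Z G\otimes_RF_\bullet$. Base change along $c_0(\Gamma)\to\Q_pG$ turns $\delta$ into a contraction of $\Q_p\otimes L_\bullet$. For $\Delta=\Gamma$ this shows that $F_\odd$ and $F_\even$ have the same rank $r$. For general $\Delta$ the matrix of $(\partial+\delta)_\odd$ on $\Q_p\otimes L_\bullet$ is $f_\Delta$, and Lemma \ref{t:tri} applies.
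\end{proof}

\section{The $p$-adic determinant as a limit}\label{sec:det}
For a ring $A$, the abelian group $K_1(A)$ is the quotient of $\bigcup_r\GL_r(A)$ by the subgroup generated by the elementary matrices. As in \cite{D20} put
\[
K_T(A)=K_1(A)/\langle\pm\Gamma\rangle\ \text{ for }A=\hR,\ c_0(\Gamma),\qquad
\Wh^{\F_p}(\Gamma)=K_1(\F_p\Gamma)/\langle\F_p^\times\cdot\Gamma\rangle .
\]
For $f\in\GL_r(c_0(\Gamma))$ set
\[
\ell_\Delta(f)=(\Gamma:\Delta)^{-1}\log_p\det f_\Delta .
\]
This is a homomorphism, compatible with increasing $r$. If $f$ is elementary or equal to $\pm\gamma$, then $\det f_\Delta=\pm1$. So $\ell_\Delta$ is defined on both groups $K_T$.

We call $f$ \textit{convergent} if $\ell_{\Gamma_n}(f)$ tends to one and the same limit for all sequences $\Gamma_n\to e$, and we then put
\begin{equation}\label{eq:def}
\log_p{\det}_\Gamma f:=\lim_{n\to\infty}\ell_{\Gamma_n}(f).
\end{equation}
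For $b\in M_r(c_0(\Gamma))$ let $\tr_\Gamma b$ be the coefficient of $e$ in the matrix trace $\tr\, b\in c_0(\Gamma)$. For a $1$-unit $u$ the series $\log u=-\sum_{\nu\ge1}(1-u)^\nu/\nu$ converges, since $p^\nu/\nu\to0$.

\begin{prop}\label{t:det}
a) Every $1$-unit $u$ is convergent, and $\log_p\det_\Gamma u=\tr_\Gamma\log u$.\\
b) If $\Wh^{\F_p}(\Gamma)$ is torsion, then every $f\in\GL_r(\hR)$ is convergent. Moreover \eqref{eq:def} is the unique homomorphism $K_T(\hR)\to\Q_p$ which equals $\tr_\Gamma\log$ on $1$-units.
\end{prop}

\begin{proof}
a) We have $u_\Delta\equiv1$ modulo $p$, so its eigenvalues $\lambda\in\overline{\Q}_p$ satisfy $|\lambda-1|<1$. Triangularizing $u_\Delta$ gives
\[
\log_p\det u_\Delta=\tr\log(u_\Delta)=\tr\bigl((\log u)_\Delta\bigr).
\]
The permutation matrix $\gamma_\Delta$ has trace $(\Gamma:\Delta)$ if $\gamma\in\Delta$ and trace zero otherwise. Writing $\tr\log u=\sum_\gamma c_\gamma\gamma$ in $c_0(\Gamma)$, we obtain
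\[
\ell_\Delta(u)=\sum_{\gamma\in\Delta}c_\gamma .
\]
Given $\varepsilon>0$, only finitely many $\gamma\neq e$ have $|c_\gamma|>\varepsilon$, and for large $n$ none of them lies in $\Gamma_n$. Then $|\ell_{\Gamma_n}(u)-c_e|\le\varepsilon$.

b) The groups $\Wh^{\F_p}(\Gamma)$ and $\F_p^\times$ are torsion. Hence for some $m\ge1$, after increasing $r$, the reduction of $f^m$ modulo $p$ is a product of elementary matrices and a matrix $\mathrm{diag}(\gamma,1,\ldots,1)$. Lift each factor to a matrix of the same kind over $R$ and let $g$ be the product of the lifts. Then $u=g^{-1}f^m$ is a $1$-unit with the same class in $K_T(\hR)$ as $f^m$. By a),
\[
\ell_{\Gamma_n}(f)=m^{-1}\ell_{\Gamma_n}(u)\longrightarrow m^{-1}\tr_\Gamma\log u .
\]
A pointwise limit of homomorphisms is a homomorphism. Finally, any homomorphism $K_T(\hR)\to\Q_p$ which equals $\tr_\Gamma\log$ on $1$-units must send $f$ to $m^{-1}\tr_\Gamma\log u$.
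\end{proof}

The property in b) is the one by which $\log_p\det_\Gamma$ is defined in \cite[Theorem 4.1]{D20}. So \eqref{eq:def} is Deninger's determinant.

\section{$p$-adic $R$-torsion}\label{sec:tors}
Let $A$ be $\hR$ or $c_0(\Gamma)$ and assume that all invertible matrices over $A$ are convergent. Choose a resolution \eqref{eq:res} of $M$ and bases of the $F_i$. If $A\otimes_RF_\bullet$ has a contraction $\delta$, its Whitehead torsion is the class in $K_T(A)$ of the matrix $f$ of $(\partial+\delta)_\odd$, see \cite[\S\,15]{C} and \cite[\S\,5]{D20}. The \textit{$p$-adic $R$-torsion} of $M$ is then
\[
\tau_p^\Gamma(M)=\log_p{\det}_\Gamma f .
\]
We do not need to know beforehand that this is independent of any choices.

\begin{theorem}[Deninger]\label{t:main}
Let $\Gamma$ be a countable residually finite group and $M$ a $\Z\Gamma$-module of type $FL$ with $\varprojlim_iM_{p^i}=0$. Assume one of the following:
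\begin{itemize}
\item[1)] $\Wh^{\F_p}(\Gamma)$ is torsion and $pM=M$.
\item[2)] All invertible matrices over $c_0(\Gamma)$ are convergent and $M$ is $p$-adically expansive.
\end{itemize}
Then we have:\\
a) The torsion $\tau_p^\Gamma(M)$ is defined and does not depend on the resolution, the bases or the contraction.\\
b) For every sequence $\Gamma_n\to e$ the numbers $\chi(\Gamma_n,M)$ are defined and
\[
\tau_p^\Gamma(M)=\lim_{n\to\infty}(\Gamma:\Gamma_n)^{-1}\log_p\chi(\Gamma_n,M)\quad\text{in }\Q_p .
\]
\end{theorem}

\begin{proof}
Take $A=\hR$ in case 1) and $A=c_0(\Gamma)$ in case 2). Invertible matrices over $A$ are convergent, by Proposition \ref{t:det} b) or by assumption. For every resolution \eqref{eq:res} the complex $A\otimes_RF_\bullet$ has a contraction by Lemma \ref{t:contr}. For any contraction and any bases, Corollary \ref{t:chi} gives
\[
(\Gamma:\Gamma_n)^{-1}\log_p\chi(\Gamma_n,M)=\ell_{\Gamma_n}(f)\longrightarrow\log_p{\det}_\Gamma f .
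\]
This is b). The left hand side involves none of the choices, which proves a).
\end{proof}

\begin{rem}
Case 1) is \cite[Theorem 5.1]{D20}. Case 2) is \cite[Theorem 5.3]{D20}, where the hypothesis on $\Gamma$ is called the existence of a ``reasonable'' determinant on $K_T(c_0(\Gamma))$.
\end{rem}

\section{Modules of positive exponent}\label{sec:exp}
In this section we exhibit groups to which case 2) applies. Note that $\varprojlim_iM_{p^i}=0$ whenever a single $p^k$ kills all the $M_{p^i}$, since then $x_i=p^kx_{i+k}=0$ for every $(x_i)$ in the limit.

First let $\Gamma=\Z^N$. As $\F_p\Gamma$ is a domain, the norm of $c_0(\Gamma)$ is multiplicative. So every unit of $c_0(\Gamma)$ is a power of $p$ times a unit of $\hR$. The units of $\F_p\Gamma$ are monomials. Hence for $f\in\GL_r(c_0(\Gamma))$ the determinant over the commutative ring $c_0(\Gamma)$ has the form
\[
\det f=p^\nu\zeta\gamma u\qquad\text{with }\nu\in\Z,\ \zeta\in\mu_{p-1},\ \gamma\in\Gamma,\ u\in1+p\hR .
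\]
In \cite[\S\,4]{D20} the $p$-adic determinant of $f$ is defined to be $\tr_\Gamma\log u$. The next statement therefore contains \cite[Corollary 5.5]{D20}.

\begin{cor}
For $\Gamma=\Z^N$ every $f\in\GL_r(c_0(\Gamma))$ is convergent, with limit $\tr_\Gamma\log u$. Formula \eqref{eq:main} holds for all $p$-adically expansive modules $M$.
\end{cor}

\begin{proof}
Decomposing $\overline{\Q}_pG$ according to the characters $\psi$ of $G$ we find
\[
\det f_\Delta=\prod_\psi\det\psi(f)=\prod_\psi\psi(\det f)=\det\bigl((p^\nu\zeta\gamma u)_\Delta\bigr).
\]
Thus $\ell_\Delta(f)=\ell_\Delta(u)$, and Proposition \ref{t:det} a) gives the first assertion. Since $R$ is Noetherian, the chain $M_p\subset M_{p^2}\subset\cdots$ is stationary. Hence $\varprojlim_iM_{p^i}=0$ and Theorem \ref{t:main} applies.
\end{proof}

In the remark after \cite[Theorem 4.2]{D20} Deninger raises the problem of extending the determinant and its limit formula to $\GL_r(c_0(\Gamma))$ for other groups. Case 1) of Theorem \ref{t:main} yields a partial solution. The argument is an elementary form of the Mayer--Vietoris argument in $K$-theory for the rings $R$, $R[1/p]$, $\hR$ and $c_0(\Gamma)$.

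\begin{theorem}\label{t:ext}
Let $\Gamma$ be countable and residually finite. Assume that $\Wh^{\F_p}(\Gamma)$ and the reduced projective class group $\tilde K_0(\Z\Gamma)$ are torsion. Then every $f\in\GL_r(c_0(\Gamma))$ is convergent. Hence \eqref{eq:main} holds for all $p$-adically expansive $M$ with $\varprojlim_iM_{p^i}=0$.
\end{theorem}

\begin{proof}
Multiplying $f$ by $p$ does not change $\ell_\Delta(f)$, so we may assume $f\in M_r(\hR)$. Choose $g\in M_r(R)$ so close to $f$ that $gf^{-1}$ is a $1$-unit. Then $g\in\GL_r(c_0(\Gamma))$, and by Proposition \ref{t:det} a) it suffices to show that $g$ is convergent. Consider the resolution
\[
0\longrightarrow R^r\xrightarrow{\ g\ }R^r\longrightarrow M\longrightarrow0
\]
of $M=R^r/R^rg$ and choose $k\ge0$ with $h=p^kg^{-1}\in M_r(\hR)$. Then $p^k=hg$ kills $\hR\otimes_RM$, so $M$ is $p$-adically expansive of exponent $k$.

Suppose that $p^ix=yg$ with $x,y\in R^r$. Then $p^ixh=p^ky$ lies in $p^i\hR^r\cap R^r=p^iR^r$. Hence $xh\in R^r$ and $p^kx=(xh)g\in R^rg$. Thus $p^k$ kills every $M_{p^i}$. By Lemma \ref{t:contr} a), $p$ is bijective on $D=p^kM$, and therefore $M=D\oplus M_{p^k}$.

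By Corollary \ref{t:chi} the groups $H_i(\Delta,M)$ are finite and $\chi(\Delta,M)=\pm\det g_\Delta$. The summands $H_i(\Delta,M_{p^k})$ are $p$-groups and $\log_pp=0$. It follows that
\[
\ell_\Delta(g)=(\Gamma:\Delta)^{-1}\log_p\chi(\Delta,D).
\]
Being a direct summand of $M$, the module $D$ is finitely presented and of projective dimension at most one. So $P=\Ker(R^r\to D)$ is finitely generated and projective. By assumption $P^m\oplus R^t$ is free of finite rank for some $m\ge1$ and $t\ge0$. The exact sequence
\[
0\longrightarrow P^m\oplus R^t\longrightarrow R^{rm}\oplus R^t\longrightarrow D^m\longrightarrow0
\]
shows that $D^m$ is of type $FL$. As $p$ is bijective on $D^m$, case 1) of Theorem \ref{t:main} applies to it. Since $\chi(\Delta,D^m)=\chi(\Delta,D)^m$, we get $\ell_{\Gamma_n}(g)\to m^{-1}\tau_p^\Gamma(D^m)$ for every sequence $\Gamma_n\to e$.
\end{proof}

\noindent\textbf{Example.} Let $\Gamma$ be torsion free and polycyclic-by-finite, for instance the integral Heisenberg group. Such a group is residually finite. Moreover $\Wh^{\F_p}(\Gamma)$ is torsion by \cite[Theorem 1.1]{FL} and $\tilde K_0(\Z\Gamma)=0$ by \cite{FH}. So Theorem \ref{t:ext} applies.

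\end{document}
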